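\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\title{A short proof of the classification of homogeneous nearly K\"ahler six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Butruille's theorem that the simply connected, homogeneous, strict nearly K\"ahler six-manifolds are $S^3\times S^3$, $S^6$, $\CM P^3$ and the flag manifold $\mathbb F^3$, each with a unique invariant structure. If the isotropy group has rank two, the centre of $SU(3)$ provides a symmetry of order three, and one argument treats the last three spaces together. Otherwise the manifold is the group $SU(2)\times SU(2)$. The two ideals of its Lie algebra are then special Lagrangian subspaces of $\CM^3$, and one matrix identity shows that they differ by a cube root of unity.
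\end{abstract}

\section*{Introduction}

The round sphere $S^6=G_2/SU(3)$, with the almost complex structure given by the octonions, is the basic example of a nearly K\"ahler manifold that is not K\"ahler. The centre of its isotropy group rotates the tangent space through the angle $2\pi/3$, and the almost complex structure can be recovered from this rotation. Wolf and Gray \cite{WG} classified the homogeneous spaces with such a symmetry, which Gray \cite{Gr72} later named \emph{3-symmetric}. They expected these to account for all homogeneous examples.

\begin{conj}[Wolf and Gray]
A simply connected, homogeneous, strict nearly K\"ahler manifold is 3-symmetric, and its almost complex structure is the canonical one.
\end{conj}

Nagy \cite{Na} reduced the conjecture to dimension six, where Butruille \cite{Bu05,Bu10} settled it by the following classification. Our purpose is to give a simpler proof of it.

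\begin{theo}[Butruille]\label{main}
Let $(M,g,J)$ be a strict nearly K\"ahler six-manifold whose isometry group is transitive. Then $M$ is isomorphic to a finite quotient of one of the following spaces $G/H$, with a $G$-invariant structure:
\begin{itemize}
\item[--] $S^3\times S^3$, where $G=SU(2)\times SU(2)$ and $H=\{1\}$;
\item[--] $S^6$, where $G=G_2$ and $H=SU(3)$;
\item[--] $\CM P^3$, where $G=Sp(2)$ and $H=U(1)\times Sp(1)$;
\item[--] $\mathbb F^3$, where $G=SU(3)$ and $H=U(1)\times U(1)$.
\end{itemize}
Each of the four admits a $G$-invariant strict nearly K\"ahler structure. It is unique up to a constant factor in the metric and an automorphism of $G$ preserving $H$.
\end{theo}

As in \cite{Bu10}, this has the following consequence.

\begin{theo}\label{WGthm}
The conjecture holds in dimension six and hence, by Nagy's reduction, in every dimension.
\end{theo}

Butruille draws up a table of eight pairs of Lie algebras and reduces it to four spaces, which he studies separately. For $\CM P^3$ and $\mathbb F^3$ he uses their twistor fibrations. The main difficulty is $S^3\times S^3$. There he diagonalises the K\"ahler form $\omega$, computes $J$ from $d\omega$ by Hitchin's formula for stable forms \cite{Hi}, solves a system of three quartic equations, and examines the positivity of the metric. Madsen and Salamon \cite[Example 4 and Proposition 3]{MS} have another proof for this space, in terms of symmetric $4\times4$ matrices. It too passes through stable forms, a diagonal normal form and a polynomial system.

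We make two changes. First, we divide the problem according to the rank of $H$ alone. In rank two the weights of the isotropy representation determine the root system of $G$, and the three resulting spaces are treated simultaneously. In lower rank a dimension count gives $S^3\times S^3$. Second, on $S^3\times S^3$ we exchange the data and the unknown. Instead of fixing the Lie algebra and looking for an $SU(3)$-structure on it, we fix the standard structure of $\CM^3$ and look for the two ideals. The first structure equation then says that the bracket on each ideal is the cross product of $\CM^3$. The only unknown left is a matrix $W\in SU(3)$, and the second structure equation forces $W^{\top}W$ to be scalar. Stable forms, the polynomial system and the discussion of positivity all disappear.

Several ingredients come from earlier work. The inclusion of the isotropy group in $SU(3)$ and the vanishing of $\omega$ on the two ideals are in \cite{Bu05,Bu10}. The description of $\omega\wedge\omega$ by a cofactor matrix is in \cite{Bu05,MS}. The link between Lagrangian subspaces and the cross product is familiar from submanifold theory \cite{SS}. Lemma \ref{gray} is due to Gray, and Proposition \ref{aut} is also known; we include their short proofs.

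Section 1 recalls the structure equations and 3-symmetric spaces. Section 2 treats $S^3\times S^3$, and Section 3 the other three spaces. Section 4 passes from isometries to automorphisms, and can be skipped if $J$ is assumed invariant from the start. The theorems are proved in Section 5.

\section{Preliminaries: the structure equations and 3-symmetric spaces}

Manifolds are connected, and $\zeta=e^{2\pi i/3}$. An almost Hermitian manifold $(M,g,J)$, with K\"ahler form $\omega=g(J\cdot,\cdot)$ and Levi-Civita connection $\nabla$, is \emph{nearly K\"ahler} if $(\nabla_xJ)x=0$ for all $x$. It is \emph{strict} if moreover $\nabla_xJ\ne0$ for all $x\neq0$. In dimension six this just means that it is not K\"ahler \cite{Gr76}.

We use the following standard facts \cite{Gr76,RC} (see also \cite{Hi}). A strict nearly K\"ahler six-manifold is Einstein with positive scalar curvature. After the metric is multiplied by a constant, there is a complex 3-form $\Omega$ such that
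\begin{equation}\label{usual}
d\omega=3\re\Omega,\qquad d\im\Omega=-2\,\omega\wedge\omega,
\end{equation}
and each tangent space can be identified with $\CM^3$ so that
\begin{equation}\label{model}
J=i,\qquad g(x,y)+i\,\omega(x,y)=\bar x\cdot y,\qquad \Omega=\det .
\end{equation}
Here the dot product, like the cross product below, is complex bilinear. An automorphism of $(g,J)$ preserves $d\omega$ and therefore $\Omega$. Thus \emph{the isotropy representation of a group of automorphisms takes values in $SU(3)$}.

Now let $G$ be a compact connected semisimple Lie group, $s$ an automorphism of order three, and $H$ the identity component of its fixed group. The space $G/H$ is called \emph{3-symmetric}. We have $\g=\h\oplus\m$ with $\m=\ker(1+s+s^2)$. The \emph{canonical almost complex structure} is the invariant structure $J$ for which $s$ acts on $\m$ as multiplication by $\zeta$. An invariant metric $g$ is \emph{naturally reductive} if the trilinear form $g([x,y]_\m,w)$ on $\m$ is alternating.

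\begin{lemm}[Gray \cite{Gr72}]\label{gray}
Let $g$ be an invariant metric on a 3-symmetric space, compatible with the canonical structure $J$. Then $(g,J)$ is nearly K\"ahler if and only if $g$ is naturally reductive. In that case it is K\"ahler only if $[\m,\m]\subset\h$.
\end{lemm}

\begin{proof}
By Nomizu's formula \cite[Chapter X, \S3]{KN}, $\nabla_xJ=[\Lambda_x,J]$ at the origin, where $\Lambda_xy=\frac12[x,y]_\m+U(x,y)$ and
\[
2g(U(x,y),w)=g([w,x]_\m,y)+g(x,[w,y]_\m).
\]
Since $s$ preserves $g$ and the bracket, $\zeta^{-1}\Lambda_{\zeta x}(\zeta y)=\Lambda_xy$. Split $\Lambda$ into four parts, each complex linear or antilinear in each variable. The operation on the left multiplies them by $\zeta,\zeta^{-1},\zeta^{-1}$ and $1$, so only the last part, antilinear in both variables, is present. Hence $(\nabla_xJ)y=-2J\Lambda_xy$. This is skew in $x,y$ exactly when the symmetric map $U$ vanishes, that is, when $g$ is naturally reductive. It then equals $-J[x,y]_\m$.
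\end{proof}

We write $Q$ for minus the Killing form of $\g$. It is preserved by $s$, so $\m$ is $Q$-orthogonal to $\h$, and $Q|_\m$ is naturally reductive and compatible with $J$. Every 3-symmetric space as above is therefore nearly K\"ahler for the metric $Q$.

\section{The group $S^3\times S^3$: two special Lagrangian ideals}

Following Ledger and Obata \cite{LO}, take $G=SU(2)^3$ and let $s$ permute the factors cyclically. Then $H$ is the diagonal, and $\m$ consists of the triples with sum zero. The bracket of $(x,-x,0)$ and $(y,-y,0)$ is $([x,y],[x,y],0)$, which in general is not in $\h$. By Lemma \ref{gray}, $G/H$ is strict nearly K\"ahler. The first two factors of $G$ act simply transitively, so we obtain a left-invariant structure on $SU(2)\times SU(2)$.

To prove uniqueness, consider any left-invariant strict nearly K\"ahler structure on this group, and write its Lie algebra as a sum of ideals $\g=\fa\oplus\fb$. We normalise the metric as in \eqref{usual}, multiply it by $9$, and put $\Psi=-27i\,\Omega$. The structure equations become
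\begin{equation}\label{system}
d\omega=-\im\Psi,\qquad d\Psi=-\tfrac23\,\omega\wedge\omega,
\end{equation}
and we can identify $\g$ with $\CM^3$ so that \eqref{model} holds with $\Psi$ in place of $\Omega$. We use the formula
\[
d\alpha(x_0,\dots,x_n)=\sum_{j<k}(-1)^{j+k}\alpha([x_j,x_k],x_0,\dots,\widehat{x_j},\dots,\widehat{x_k},\dots,x_n)
\]
for left-invariant forms. In this section $(j,k,l)$ and $(p,q,r)$ are cyclic permutations of $(1,2,3)$. The cofactor matrix of a $3\times3$ matrix $A$ with columns $a_j$ has columns $a_k\times a_l$. It satisfies $A^\top\cof A=(\det A)I$, so that $\cof A=\bar A$ for $A\in SU(3)$.

\begin{lemm}\label{ideal}
The form $\omega$ vanishes on $\fa$, and $[x,y]=\overline{x\times y}$ for $x,y\in\fa$. The ideal $\fa$ has a basis $a_1,a_2,a_3$, with $[a_k,a_l]=a_j$, formed by the columns of a matrix in $SU(3)$. The same holds for $\fb$.
\end{lemm}

\begin{proof}
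Take a basis of $\fa\cong\su(2)$ with $[u_k,u_l]=u_j$. For $w\in\fb$, the only terms in $d\Psi(u_1,u_2,u_3,w)$ are $\pm\Psi(u_j,u_j,w)=0$. So by \eqref{system},
\[
0=\tfrac12(\omega\wedge\omega)(u_1,u_2,u_3,w)=\omega\Big(\sum_j\omega(u_k,u_l)\,u_j,\ w\Big).
\]
This holds trivially for $w\in\fa$ as well. As $\omega$ is nondegenerate, all $\omega(u_k,u_l)$ are zero.

Let $x,y\in\fa$ and $w\in\g$. Since $\fa$ is an ideal on which $\omega$ vanishes, two of the three terms of $d\omega(x,y,w)$ are zero. Therefore
\[
\omega([x,y],w)=-d\omega(x,y,w)=\im\big((x\times y)\cdot w\big)=\omega(\overline{x\times y},w),
\]
which gives the formula for the bracket.

Finally choose $g$-orthonormal vectors $a_1,a_2\in\fa$. They are orthonormal for the Hermitian product, because $\omega(a_1,a_2)=0$. So $a_3=[a_1,a_2]=\overline{a_1\times a_2}$ completes them to a matrix $A\in SU(3)$, and $\cof A=\bar A$ gives $[a_k,a_l]=a_j$.
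\end{proof}

Thus both ideals are special Lagrangian. It remains to find their relative position.

\begin{lemm}\label{angle}
We have $\fb=\zeta\fa$ or $\fa=\zeta\fb$.
\end{lemm}

\begin{proof}
Let $(a_j)$ and $(b_p)$ be bases given by Lemma \ref{ideal}. After a change of coordinates in $SU(3)$, the $a_j$ are the standard basis, so $\fa=\RM^3$. The $b_p$ are the columns of a matrix $W\in SU(3)$. Its imaginary part $V$ has entries $V_{jp}=\omega(a_j,b_p)$, and is invertible because $\fa+\fb=\CM^3$. We compute
\begin{align*}
d\Psi(a_k,a_l,b_q,b_r)&=-\Psi(a_j,b_q,b_r)-\Psi(b_p,a_k,a_l)=-\overline{W_{jp}}-W_{jp},\\
(\omega\wedge\omega)(a_k,a_l,b_q,b_r)&=-2(V_{kq}V_{lr}-V_{kr}V_{lq})=-2(\cof V)_{jp}.
\end{align*}
The second equation of \eqref{system} therefore gives
\begin{equation}\label{key}
W+\overline W=-\tfrac43\cof V.
\end{equation}
Put $S=W^\top W\in SU(3)$. Multiply \eqref{key} on the left by $W^\top$ and take imaginary parts. Since $W^\top\overline W=I$, we get
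\[
\im S=tI,\qquad t=-\tfrac43\det V\neq0.
\]
Now $S$ is symmetric and unitary, so $\bar S=S^{-1}$ and $S-S^{-1}=2itI$. Its eigenvalues are thus roots of $\lambda^2-2it\lambda-1$, and none of them is $\pm1$. If two were distinct, their product would be $-1$, and $\det S=1$ would make the third equal to $-1$. Hence $S=\lambda I$, with $\lambda^3=1$ and $\lambda\ne1$.

The unitary matrix $\lambda W$ satisfies $(\lambda W)^\top(\lambda W)=\lambda^3I=I$, so it is real. Therefore $\fb=W\RM^3=\lambda^{-1}\fa$.
\end{proof}

\begin{prop}\label{S3S3}
Up to scale and group automorphisms, the Ledger--Obata structure is the only left-invariant strict nearly K\"ahler structure on $SU(2)\times SU(2)$.
\end{prop}

\begin{proof}
Name the ideals so that $\fb=\zeta\fa$, and take $(a_j)$ as in Lemma \ref{ideal}. The same lemma gives $[\zeta a_k,\zeta a_l]=\bar\zeta^{\,2}a_j=\zeta a_j$. So in the unitary basis $(a_j)$ the whole bracket of $\g$ is given by
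\[
[a_k,a_l]=a_j,\qquad[\zeta a_k,\zeta a_l]=\zeta a_j,\qquad[\fa,\zeta\fa]=0.
\]
Given two normalised structures, the complex linear isometry that matches their bases $(a_j)$ is thus an automorphism of $\g$. It integrates to the simply connected group.
\end{proof}

\section{Isotropy of rank two: the spaces $\mathbb F^3$, $\CM P^3$ and $S^6$}

The three remaining pairs $(G,H)$ have a common description. The groups share a maximal torus $T$ of dimension two. The roots of $G$ that are not roots of $H$ are $\pm\eps_1,\pm\eps_2,\pm\eps_3$, where $\eps_1,\eps_2$ are independent and $\eps_1+\eps_2+\eps_3=0$:
\begin{equation}\label{table}
\begin{array}{l|l|l|l}
G&H&\eps_1,\eps_2,\eps_3&\text{roots of }H\\ \hline
SU(3)&U(1)\times U(1)&x_1-x_2,\ x_2-x_3,\ x_3-x_1&\text{none}\\
Sp(2)&U(1)\times Sp(1)&x_1+x_2,\ x_1-x_2,\ -2x_1&\pm(\eps_1-\eps_2)\\
G_2&SU(3)&\text{short roots}&\eps_j-\eps_k,\ j\neq k
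\end{array}
\end{equation}
Here the $x_j$ are the usual coordinates on the diagonal torus.

\begin{lemm}\label{ranktwo}
Let a compact simply connected Lie group $G$ act transitively, with finite kernel, by automorphisms of a strict nearly K\"ahler six-manifold. If the isotropy group $H$ is connected and has rank two, then $(G,H)$ is isomorphic to a pair in \eqref{table}.
\end{lemm}

\begin{proof}
The isotropy representation embeds $\h$ in $\su(3)$, and maps a maximal torus $T$ of $H$ onto a maximal torus of $SU(3)$. So the weights $\eps_1,\eps_2,\eps_3$ of $T$ on $(\g/\h,J)$ have sum zero, and any two are independent. None is zero, so $T$ is maximal in $G$. The roots of $G$ are then the $\pm\eps_j$ together with the roots of $H$.

The roots of $H$ are among the roots $\eps_j-\eps_k$ of $\su(3)$, and two independent pairs of opposite root spaces generate $\su(3)^{\CM}$. After renumbering, the roots of $H$ are therefore as in one of the three rows of \eqref{table}. The root system of $G$, with the subsystem of $H$, is then that of the same row, and it determines $(G,H)$.
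\end{proof}

\begin{prop}\label{three}
Each space in \eqref{table} has an invariant strict nearly K\"ahler structure, which is 3-symmetric. It is unique up to scale and the sign of $J$, and an automorphism of $(G,H)$ exchanges the two signs.
\end{prop}

\begin{proof}
The $Q$-orthogonal complement of $\h$ is the sum $\m=\m_1\oplus\m_2\oplus\m_3$ of the real root planes of the $\eps_j$. Let $J_0$ be the complex structure on $\m$ for which $Z\in\ft$ acts on $\m_j$ as $i\eps_j(Z)$. Choose $Z$ with $\eps_1(Z)=\eps_2(Z)=2\pi/3$, so that $\eps_3(Z)=-4\pi/3$. Conjugation by $\exp Z$ is an automorphism $s$ that acts as $\zeta$ on $(\m,J_0)$. It fixes $\h$, since the roots of $H$ are differences $\eps_j-\eps_k$. Thus $G/H$ is 3-symmetric with canonical structure $J_0$.

The root spaces satisfy $[\g_{\eps_1},\g_{\eps_2}]=\g_{-\eps_3}$. Hence there are $y_j\in\m_j$ with
\[
\kappa=Q([y_1,y_2],y_3)\neq0.
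\]
In particular $[\m,\m]\not\subset\h$, and $(Q,J_0)$ is strict nearly K\"ahler by Lemma \ref{gray}.

Conversely, let $(g,J)$ be an invariant strict nearly K\"ahler structure. The $\m_j$ are irreducible and pairwise inequivalent real $T$-modules. So they are $g$-orthogonal and $J$-stable, and on $\m_j$ we have $g=c_jQ$ and $J=\pm J_0$. The weights of $T$ on $(\m,J)$ have sum zero, because the isotropy lies in $SU(3)$. The three signs therefore agree, and $J$ is the canonical structure of $s$ or of $s^{-1}$. By Lemma \ref{gray}, the form $g([\cdot,\cdot]_\m,\cdot)$ is alternating. Its values on the cyclic permutations of $(y_1,y_2,y_3)$ are $c_3\kappa$, $c_1\kappa$ and $c_2\kappa$, so $c_1=c_2=c_3$.

Finally, an automorphism of $G$ acting as $-1$ on $\ft$ preserves $H$ and $Q$ and reverses $J_0$.
\end{proof}

\section{Isometries and automorphisms: the Riemannian cone}

Theorem \ref{main} assumes only that the metric is homogeneous. The next proposition removes this difference; compare \cite[Section 4]{Bu10} and the references there. We follow the usual cone argument.

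\begin{prop}\label{aut}
If a compact strict nearly K\"ahler six-manifold has a transitive isometry group, then its automorphism group is transitive.
\end{prop}

\begin{proof}
Normalise $g$ as in \eqref{usual}. On the cone $(\RM_{>0}\times M,\,dr^2+r^2g)$, the form $\varphi=r^2dr\wedge\omega+r^3\re\Omega$ is a parallel $G_2$-form inducing the cone metric \cite{Ba,Hi}. A Killing field $X$ of $M$ is also Killing on the cone, so $\mathcal L_X\varphi$ is parallel. At each point it lies in $\mathfrak{so}(7)\cdot\varphi$, which is the image of the injective map $v\mapsto\iota_v{*\varphi}$ \cite{Br}. Hence $\mathcal L_X\varphi=\iota_v{*\varphi}$ for a parallel vector field $v$.

If $v=0$ for every $X$, then the identity component of the isometry group, which is transitive, preserves $\varphi$. It then preserves $\omega$ and $J$.

Suppose that $v\neq0$ for some $X$. Along $r=1$ write $v=f\partial_r+Y$, with $Y$ tangent to $M$. Since $v$ is parallel, $Y=\operatorname{grad}f$ and $\nabla df=-fg$. In particular $f$ is not identically zero. By Obata's theorem \cite{Ob}, a complete manifold carrying such a function is the unit sphere. The cone is then $\RM^7\setminus\{0\}$, and $\varphi$ is constant. Its stabiliser $G_2$ acts transitively on $S^6$ and preserves $g$ and $\omega$.
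\end{proof}

\section{The rank of the isotropy and proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness on the four spaces are given by Section 2 and Proposition \ref{three}. We must show that there are no other spaces.

The manifold $M$ is complete with positive Einstein constant, so by Myers' theorem its universal cover is compact and the covering is finite. Isometries lift to the cover. We may thus assume that $M$ is compact and simply connected. By Proposition \ref{aut}, a compact connected group of automorphisms acts transitively. Its commutator subgroup is also transitive. Indeed, the orbits of this subgroup are the connected fibres of a fibration of $M$ over a torus, and the torus is a point because $\pi_1(M)=1$.

Let $G$ be the universal cover of this semisimple subgroup. Then $M=G/H$, where $G$ is compact and acts with finite kernel. The group $H$ is connected, because $M$ is simply connected. As $\h$ embeds in $\su(3)$, the rank of $H$ is at most two. If it is two, Lemma \ref{ranktwo} applies.

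Otherwise $\dim\h\in\{0,1,3\}$, so $\dim\g\in\{6,7,9\}$. The only compact simple Lie algebras of dimension at most nine are $\su(2)$ and $\su(3)$, of dimensions three and eight. So either $G=SU(2)^2$ and $\h=0$, or $G=SU(2)^3$ and $\h\cong\su(2)$. In the first case put $K=G$. In the second, the simple algebra $\h$ projects injectively to one of the factors, and we let $K$ be the product of the other two. In both cases $K\cong SU(2)\times SU(2)$, and $K\cap H$ is finite. The orbit of $K$ through the origin is then open and compact, so $K\to M$ is a covering, and hence a diffeomorphism. It identifies $(g,J)$ with a left-invariant structure on $SU(2)\times SU(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WGthm}]
The four structures of Theorem \ref{main} were constructed as canonical structures of 3-symmetric spaces, with the group $SU(2)^3$ in the case of $S^3\times S^3$. This proves the conjecture in dimension six.

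In higher dimensions we use, as Butruille does, the theorem of Nagy \cite[Theorem 1.1 and Section 8]{Na}; see also \cite[Section 1]{GM}. It states that a simply connected, homogeneous, strict nearly K\"ahler manifold is a product whose factors are either 3-symmetric spaces with their canonical almost complex structures, or homogeneous strict nearly K\"ahler six-manifolds. All the factors are thus 3-symmetric, and so is their product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. 154 (1993), 509--521.

\bibitem{Br} R. L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.

\bibitem{Bu05} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27 (2005), 201--225; arXiv:math/0401152.

\bibitem{Bu10} J.-B. Butruille, \emph{Homogeneous nearly K\"ahler manifolds}, in Handbook of pseudo-Riemannian geometry and supersymmetry, Eur. Math. Soc., 2010, 399--423; arXiv:math/0612655.

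\bibitem{GM} J. C. Gonz\'alez D\'avila and F. Mart\'{\i}n Cabrera, \emph{Homogeneous nearly K\"ahler manifolds}, Ann. Global Anal. Geom. 42 (2012), 147--170; arXiv:1006.2636.

\bibitem{Gr72} A. Gray, \emph{Riemannian manifolds with geodesic symmetries of order 3}, J. Differential Geom. 7 (1972), 343--369.

\bibitem{Gr76} A. Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976), 233--248.

\bibitem{Hi} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. 288 (2001), 70--89.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, vol. II, Interscience, 1969.

\bibitem{LO} A. J. Ledger and M. Obata, \emph{Affine and Riemannian $s$-manifolds}, J. Differential Geom. 2 (1968), 451--459.

\bibitem{MS} T. B. Madsen and S. Salamon, \emph{Half-flat structures on $S^3\times S^3$}, Ann. Global Anal. Geom. 44 (2013), 369--390; arXiv:1211.6845.

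\bibitem{Na} P.-A. Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002), 481--504; arXiv:math/0203038.

\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem{RC} R. Reyes Carri\'on, \emph{Some special geometries defined by Lie groups}, D.Phil. thesis, Oxford, 1993.

\bibitem{SS} L. Sch\"afer and K. Smoczyk, \emph{Decomposition and minimality of Lagrangian submanifolds in nearly K\"ahler manifolds}, Ann. Global Anal. Geom. 37 (2010), 221--240; arXiv:0904.3683.

\bibitem{WG} J. A. Wolf and A. Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. 2 (1968), 77--114 and 115--159.

\end{thebibliography}

\end{document}
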